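\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage[round,semicolon,authoryear]{natbib}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newcommand{\A}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\Bin}{\mathrm{Bin}}
\newcommand{\HI}{H_1^{\mathrm{I}}}
\newcommand{\HII}{H_1^{\mathrm{II}}}

\begin{document}

\begin{center}
{\Large\bf Least Favorable Configurations for Multiple-dose Randomized Phase II Trials with Isotonic Decision Rules and Unknown Association}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent\textbf{Abstract}\quad
Randomized trials for dose optimization are sized by their worst-case type I error and power. For the MERIT design with $J$ doses, \citet{yang} showed that the lowest power among $J(J+1)/2$ point alternatives occurs in a least favorable set of $J$. Their proof treats the arms separately, so it does not cover the isotonic version of the design that they recommend. We determine the exact worst case for both versions over all monotone toxicity and efficacy curves, with arbitrary dose-specific association between the endpoints. Without isotonic pooling, one explicit configuration is least favorable. With pooling, $J$ explicit configurations suffice for each generalized power, and for power I none can be omitted. When the association is restricted by copula bounds, we give a necessary and sufficient condition for the reduction to hold. We then consider all decision rules. For type I error and power II, $2J+1$ point configurations are least favorable up to an exponentially smaller remainder. For comparable error targets, the isotonic rule needs at most a constant number of patients per arm more than the best fixed-sample design, with a constant that does not depend on $J$.

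\section{Introduction}

Dose optimization in oncology increasingly relies on phase II trials that randomize patients among several doses and assess both toxicity and efficacy. In the MERIT design of \citet{yang}, a dose is declared admissible if its toxicity count is at most one boundary and its response count is at least another. The sample size must deliver a target power under every alternative considered. Their Theorem 1 simplifies this requirement: among the alternatives in which each rate takes one of two design values, it suffices to check those with exactly one safe and efficacious dose.

Worst-case calculations have a long history in this area. \citet{thall} used a least favorable configuration to design selection trials with one binary endpoint. \citet{gupta} studied isotonic rules for selecting ordered populations that are better than a control, also with one endpoint. \citet{bryant} designed single-arm trials with both toxicity and efficacy endpoints. \citet{chen} showed that the type I errors of such a design are monotone in the association between the endpoints. \citet{tabata} controlled the error for each dose over its continuous null region. Most recently, \citet{kojima} reduced the familywise error of multi-arm monitoring rules to finitely many boundary configurations. Their reduction concerns false selections rather than power, and it explicitly excludes isotonic pooling. For sequential sampling with one monotone endpoint, \citet{cheshire} obtained error exponents that are free of the number of arms, up to constant factors.

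Three difficulties remain for power. First, true rates need not equal the design values, and the association between the endpoints is rarely known. Second, \citet{yang} recommend an isotonic transformation of the counts. This makes the decisions on different arms dependent, so the product formula behind their theorem is lost. Their generalized power I is also not monotone in the data, since a favorable outcome on one arm can pull an unacceptable neighbor into the selected set. Third, a set that is least favorable for one rule need not indicate what other rules can achieve.

We address all three. Our main result, Theorem \ref{t:power}, gives the exact minimum of both generalized powers over the full alternative, with and without pooling. Its key step is a rearrangement inequality for a pair of dependent random walks. Theorem \ref{t:sharp} shows that neither the size of the least favorable set for power I nor the condition on the association can be improved. Theorems \ref{t:all} and \ref{t:size} extend the analysis to all decision rules.

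Section \ref{s:method} states the results, Section \ref{s:num} applies them to a published design, and Section \ref{s:disc} discusses what remains open. All proofs are in the Appendix.

\section{Method}\label{s:method}

\subsection{Dose configurations and decision rules}

Each of the doses $d_1<\dots<d_J$ is given to $n$ patients. Patients are independent, with binary toxicity and efficacy outcomes $(Y_T,Y_E)$. The rates $\pi_{T,j},\pi_{E,j}\in[0,1]$ are nondecreasing in $j$. Fix design values $0<\phi_{T,1}<\phi_{T,0}<1$ and $0<\phi_{E,0}<\phi_{E,1}<1$. We call $d_j$ \emph{toxic} if $\pi_{T,j}\ge\phi_{T,0}$, \emph{futile} if $\pi_{E,j}\le\phi_{E,0}$, and \emph{unacceptable} if it is either. It is \emph{desirable} if $\pi_{T,j}\le\phi_{T,1}$ and $\pi_{E,j}\ge\phi_{E,1}$. All other doses are \emph{intermediate}.

The association may vary with the dose, subject to
\[
C_-(\pi_{T,j},\pi_{E,j})\le\Pr(Y_T=Y_E=1\mid d_j)\le C_+(\pi_{T,j},\pi_{E,j})
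\]
for given copulas $C_-\le C_+$. The Fr\'echet bounds $C_-(t,e)=\max(t+e-1,0)$ and $C_+(t,e)=\min(t,e)$ impose no restriction at all. Taking both to be the Gaussian copula with correlation $\rho$ gives the model of \citet{yang}. We write $\Pi(t,e)=te$ for independence. An arm with rates $(t,e)$ and joint probability $C(t,e)$ is denoted by $(t,e;C)$. The copula is omitted when a rate is 0 or 1, since it then has no effect.

Let $\Theta$ be the set of all these configurations, $\Theta_0$ the subset in which every dose is unacceptable, and $\Theta_1$ the subset with at least one desirable dose. \citet{yang} consider the alternatives $H_1(u,v)$, $0\le u<v\le J$. In these, efficacy steps from $\phi_{E,0}$ to $\phi_{E,1}$ after dose $u$, and toxicity steps from $\phi_{T,1}$ to $\phi_{T,0}$ after dose $v$. Their least favorable set consists of $H_1(j)=H_1(j-1,j)$, $j=1,\dots,J$. We write $H_0(s)$ for the null configuration obtained with $u=v=s$.

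Let $n_{T,j}$ and $n_{E,j}$ be the counts at $d_j$. Fix boundaries $m_T\in[0,n)$ and $m_E\in(0,n]$, not necessarily integers. The \emph{unpooled rule} selects
\[
\A=\{j: n_{T,j}\le m_T,\ n_{E,j}\ge m_E\}.
\]
The \emph{isotonic rule} does the same after replacing each sequence of counts by its nondecreasing least squares fit. For either rule, put $X_j=n_{E,j}-m_E$ and $Z_j=m_T-n_{T,j}$.

\subsection{Global type I error}

The global type I error is $\alpha=\sup_{\theta\in\Theta_0}\Pr_\theta(\A\ne\emptyset)$. For $s=0,\dots,J$, let $H_0^*(s)$ assign $(0,\phi_{E,0})$ to the first $s$ doses and $(\phi_{T,0},1)$ to the rest. These two extreme arms also appear in \citet{kojima}.

Let $q_E(k)$ be the probability that the first $k$ partial sums of independent copies of $\Bin(n,\phi_{E,0})-m_E$ are all negative. Define $q_T(k)$ in the same way from $m_T-\Bin(n,\phi_{T,0})$. Put $q_E(0)=q_T(0)=1$ and $q=\min\{q_E(1),q_T(1)\}$. For the unpooled rule it is known that $\alpha=1-q^J$ \citep[Corollary 1]{kojima}. The isotonic counterpart is as follows.

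\begin{thm}\label{t:null}
For the isotonic rule,
\[
\alpha=1-\min_{0\le s\le J}q_E(s)\,q_T(J-s),
\]
and this value is attained at one of the $H_0^*(s)$. Under every $\theta\in\Theta$, the probability of selecting some unacceptable dose is at most $\alpha$.
\end{thm}

\subsection{Generalized power}

We define global power I and II over the full alternative by
\begin{align*}
\beta_1&=\inf_{\theta\in\Theta_1}\Pr\nolimits_\theta(\A\text{ contains a desirable dose and no unacceptable dose}),\\
\beta_2&=\inf_{\theta\in\Theta_1}\Pr\nolimits_\theta(\A\text{ contains a desirable dose}).
\end{align*}
Under $H_1(u,v)$, these are the events that define the generalized powers of \citet{yang}. For $j=1,\dots,J$, consider the configurations
\[
\begin{array}{l|ccc}
 & \text{doses below }d_j & d_j & \text{doses above }d_j\\ \hline
\HI(j) & (\phi_{T,1},\phi_{E,0};C_-) & (\phi_{T,1},\phi_{E,1};C_+) & (\phi_{T,0},\phi_{E,1};C_-)\\
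\HII(j) & (\phi_{T,1},0) & (\phi_{T,1},\phi_{E,1};C_+) & (1,\phi_{E,1})
\end{array}
\]
For the isotonic rule, let $\beta_1^*(j)$ be the probability of $\A=\{j\}$ under $\HI(j)$, and let $\beta_2^*(j)$ be the probability of $j\in\A$ under $\HII(j)$. Finally, let $p$ be the probability that an arm $(\phi_{T,1},\phi_{E,1};C_+)$ has $X\ge0$ and $Z\ge0$.

\begin{thm}\label{t:power}
\begin{enumerate}
\item[(a)] For the unpooled rule, $\beta_2=p$ and $\beta_1=p\,q^{J-1}$. Both are attained at one configuration, in which a single arm is $(\phi_{T,1},\phi_{E,1};C_+)$. If $q_E(1)\le q_T(1)$, this arm is $d_J$ and the others are $(0,\phi_{E,0})$. Otherwise it is $d_1$ and the others are $(\phi_{T,0},1)$.
\item[(b)] For the isotonic rule, let $d_j$ be any desirable dose of any $\theta\in\Theta_1$. Then $\Pr_\theta(j\in\A)\ge\beta_2^*(j)$. Hence $\beta_2=\min_j\beta_2^*(j)$.
\item[(c)] If in addition $C_-\le\Pi$, as is the case when the association is unrestricted, then
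\[
\Pr\nolimits_\theta(j\in\A\text{ and }\A\text{ contains no unacceptable dose})\ge\beta_1^*(j).
\]
Hence $\beta_1=\min_j\beta_1^*(j)$.
\end{enumerate}
\end{thm}

The formula of \citet{yang} for power I at $H_1(j)$ is $q_E(1)^{j-1}p\,q_T(1)^{J-j}$. Part (a) shows that its minimum over $j$ is the exact infimum over $\Theta_1$, and that comparing two binomial tails locates the worst case. Part (c) shows that their rates remain least favorable for power I after pooling, even when intermediate doses are allowed. The association must be lowest at the unacceptable doses and highest at the desirable one. For power II, part (b) requires different rates, because a very poor neighbor drags down the pooled estimate at a desirable dose.

The next result shows that part (c) is sharp in two respects.

\begin{thm}\label{t:sharp}
Consider the isotonic rule.
\begin{enumerate}
\item[(a)] For every $J$, every $j\le J$ and all copula bounds, there are design values and boundaries, with $n=2$, for which $j$ is the unique minimizer of $\beta_1^*(\cdot)$.
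\item[(b)] The identity $\beta_1=\min_j\beta_1^*(j)$ holds for all $J$, $n$, design values and boundaries if and only if $C_-\le\Pi$.
\end{enumerate}
\end{thm}

The counterexample for (b) uses an intermediate dose. If $J\le3$ and intermediate doses are excluded from $\Theta_1$, the identity holds for all copula bounds, as noted after the proof of Theorem \ref{t:power}.

\subsection{Optimality among all designs}

In this subsection, a rule is any map from the data to a subset of the doses, possibly randomized. For such a rule, define
\[
\alpha^\circ=\max_{0\le s\le J}\Pr\nolimits_{H_0(s)}(\A\neq\emptyset),\qquad
\beta_2^\circ=\min_{1\le j\le J}\Pr\nolimits_{H_1(j)}(j\in\A),
\]
with toxicity and efficacy independent. These quantities involve only $2J+1$ point configurations.

Let $\varepsilon_E(N)$ be the smallest sum of the two error probabilities in testing $\Bin(N,\phi_{E,0})$ against $\Bin(N,\phi_{E,1})$. Let $D(\cdot\|\cdot)$ be the Bernoulli Kullback--Leibler divergence. Define $c_E\in(\phi_{E,0},\phi_{E,1})$ and $I_E$ by $I_E=D(c_E\|\phi_{E,0})=D(c_E\|\phi_{E,1})$. The likelihood ratio test with boundary $Nc_E$ attains $\varepsilon_E(N)$, and by \citet{chernoff},
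\begin{equation}\label{e:chernoff}
\varepsilon_E(N)\le e^{-NI_E},\qquad N^{-1}\log\varepsilon_E(N)\to-I_E .
\end{equation}
Put $\lambda_E=(\phi_{E,0}\phi_{E,1})^{1/2}+\{(1-\phi_{E,0})(1-\phi_{E,1})\}^{1/2}$. Define $\varepsilon_T,c_T,I_T,\lambda_T$ analogously, and set
\[
\varepsilon=\varepsilon_E+\varepsilon_T,\qquad \lambda=\lambda_E\lambda_T,\qquad \Delta_n=\lambda^n+\sum_{k\ge2}\varepsilon(kn).
\]
None of these depends on $J$.

\begin{thm}\label{t:all}
The ratio $\Delta_n/\varepsilon(n)$ tends to zero exponentially fast. Moreover, the following hold for all $n$, $J$ and copula bounds.
\begin{enumerate}
\item[(a)] Given any rule with values $(\alpha^\circ,\beta_2^\circ)$, there is a rule whose global errors satisfy $\alpha\le\alpha^\circ+\Delta_n$ and $\beta_2\ge\beta_2^\circ-\Delta_n$.
\item[(b)] Every rule satisfies
\[
\alpha^\circ+1-\beta_2^\circ\ge\max\Big\{\varepsilon_E(n),\ \varepsilon_T(n),\ \frac{J}{J+1}\,\varepsilon(n)-2\lambda^n\Big\}.
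\]
\item[(c)] For the isotonic rule with $(m_T,m_E)=(nc_T,nc_E)$, both $\alpha+1-\beta_2$ and $1-\beta_1$ are at most $\varepsilon(n)+\Delta_n$.
\end{enumerate}
\end{thm}

Suppose that $C_-\le\Pi\le C_+$, so that $\alpha^\circ\le\alpha$ and $\beta_2^\circ\ge\beta_2$. By (a) and (b), the minimum of $\alpha+1-\beta_2$ over all rules is asymptotically equivalent to the minimum of $\alpha^\circ+1-\beta_2^\circ$, uniformly in $J$. In this sense the $H_1(j)$ and $H_0(s)$ are least favorable for the decision problem itself. By (c), the isotonic rule attains the minimum within a factor $1+1/J+o(1)$. If $I_E\ne I_T$, the factor is $1+o(1)$ and the rule is asymptotically minimax.

We now turn to sample size. Given targets $\alpha^*$ and $\beta^*$, let $n_0$ be the smallest positive integer for which two single-arm randomized tests with level $\alpha^*$ and power $\beta^*$ exist: one of $\phi_{E,0}$ against $\phi_{E,1}$, and one of $\phi_{T,0}$ against $\phi_{T,1}$.

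\begin{thm}\label{t:size}
Fix the design values and $\kappa\ge1$. There is an integer $K$ such that the following hold for all $J$, all copula bounds, and all targets with $\gamma=1-\beta^*\in(0,1/2]$ and $\gamma^\kappa\le\alpha^*\le\kappa\gamma$.
\begin{enumerate}
\item[(a)] Any design with prespecified positive arm sizes, equal or not, that has $\alpha\le\alpha^*$ and $\beta_2\ge\beta^*$ treats at least $n_0$ patients on every arm.
\item[(b)] With $n=n_0+K$ and suitable boundaries, the isotonic rule has $\alpha\le\alpha^*$ and $\beta_2\ge\beta_1\ge\beta^*$.
\end{enumerate}
\end{thm}

The unpooled rule behaves differently. Since $q\le1-\phi_{E,0}^n$, the requirement $1-q^J\le\alpha^*$ forces $J\phi_{E,0}^n\le-\log(1-\alpha^*)$. Its sample size per arm must therefore grow at least like $\log J$.

\subsection{Practical computation}

The worst cases above can be evaluated without simulation. Put
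\[
\sigma_E(k)=\Pr\{\Bin(kn,\phi_{E,0})<km_E\},\qquad \sigma_T(k)=\Pr\{\Bin(kn,\phi_{T,0})>km_T\}.
\]
Sparre Andersen's identity \citep[Section XII.7]{feller} states that $\sum_{k\ge0}q_E(k)z^k=\exp\{\sum_{k\ge1}\sigma_E(k)z^k/k\}$ for $|z|<1$. Consequently,
\begin{equation}\label{e:sa}
k\,q_E(k)=\sum_{i=1}^k\sigma_E(i)\,q_E(k-i),\qquad q_E(k)\downarrow\exp\Big\{-\sum_{i\ge1}\frac{1-\sigma_E(i)}{i}\Big\},
\end{equation}
and the same holds for toxicity.

For power, set $L_0=R_0=1$ and
\begin{align*}
L_k(x,z)&=\E\big[1\{x+X<0,\ z+Z\ge0\}\,L_{k-1}(x+X,z+Z)\big],\\
R_k(x,z)&=\E\big[1\{x+X\ge0,\ z+Z<0\}\,R_{k-1}(x+X,z+Z)\big].
\end{align*}
Here $(X,Z)$ comes from a lower arm of $\HI(j)$ in the first line, and from a higher arm in the second. By Lemma \ref{l:walk} in the Appendix,
\[
\beta_1^*(j)=\E\big[1\{X\ge0,\ Z\ge0\}\,L_{j-1}(0,Z)\,R_{J-j}(X,0)\big],
\]
where $(X,Z)$ now comes from the desirable arm. The same recursions with the arms of $\HII(j)$ give $\beta_2^*(j)$.

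\section{Numerical study}\label{s:num}

Take $(\phi_{T,0},\phi_{T,1})=(0.4,0.2)$ and $(\phi_{E,0},\phi_{E,1})=(0.2,0.4)$. For $J=2$, type I error 0.2 and power I 0.6, Table 2 of the arXiv version of \citet{yang} gives $(n,m_T,m_E)=(25,7,8)$. For this design,
\[
\sigma_E(1)=0.891,\quad\sigma_E(2)=0.969,\quad\sigma_T(1)=0.846,\quad\sigma_T(2)=0.946 .
\]
By Theorem \ref{t:null}, the isotonic rule has $\alpha=1-0.891\times0.846\approx0.25$, attained at $H_0^*(1)$. The unpooled rule has $\alpha\approx0.28$. Calibration at the design values therefore does not control the error over the full null, although the worst cases involve extreme rates.

If the same boundaries are used with more doses, the unpooled error is 0.39 for $J=3$ and 0.81 for $J=10$. The isotonic error stays below 0.32 for every $J$. This follows from \eqref{e:sa}, using the Chernoff bounds $1-\sigma_E(k)\le0.369^k$ and $1-\sigma_T(k)\le0.457^k$ for $k\ge3$.

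With unrestricted association, every toxicity on the least favorable desirable arm occurs in a responder. The failures $n_E\le7$ and $n_T\ge8$ are then disjoint, so $p=1-0.154-0.109=0.737$. Theorem \ref{t:power}(a) gives $\beta_1\approx0.62$ for $J=2$. The unpooled design thus meets its power target under every monotone alternative and every association.

\section{Discussion}\label{s:disc}

We have found the exact worst case of the MERIT design, with and without isotonic pooling, assuming only that the two curves are monotone. Pooling does more than restore the order of the estimates: it keeps the required sample size per arm bounded as doses are added.

Some questions remain open. When the correlation is known to be positive, Theorem \ref{t:sharp}(b) shows that the reduction for power I can fail on $\Theta_1$. We have not settled whether it survives for $J\ge4$ when intermediate doses are excluded. In that setting, replacing $C_-$ by $\Pi$ gives a valid lower bound on power.

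Theorems \ref{t:null} and \ref{t:power} are exact for every $n$, whereas Theorems \ref{t:all} and \ref{t:size} are mainly of large-sample interest. The remainder $\Delta_n$ is not small at $n=25$, and we have not found a rule that is exactly minimax for finite $n$. Finally, our results do not cover interim monitoring, and the proof of Theorem \ref{t:power}(c) uses equal arm sizes.

\bigskip
\begin{center}{\Large\bf Appendix}\end{center}
\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}

\subsection*{1. Three lemmas}

Define the events
\begin{align*}
\cE_a^-&=\{X_k+\dots+X_a<0,\ 1\le k\le a\}, &
\cE_j^+&=\{X_j+\dots+X_k\ge0,\ j\le k\le J\},\\
\cT_j^+&=\{Z_k+\dots+Z_j\ge0,\ 1\le k\le j\}, &
\cT_b^-&=\{Z_{b+1}+\dots+Z_k<0,\ b<k\le J\}.
\end{align*}
An empty list of conditions gives the sure event. On $\{0,\dots,J\}$, let $\hat u$ be the smallest minimizer of $k\mapsto\sum_{i\le k}X_i$, and let $\hat v$ be the largest maximizer of $k\mapsto\sum_{i\le k}Z_i$.

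\begin{lem}\label{l:walk}
The isotonic rule selects $\A=\{j:\hat u<j\le\hat v\}$. The events $\cE_a^-$, $\cE_j^+$, $\cT_j^+$ and $\cT_b^-$ imply, respectively, $\hat u\ge a$, $\hat u<j$, $\hat v\ge j$ and $\hat v\le b$. Moreover,
\[
\{\hat u=a\}=\cE_a^-\cap\cE_{a+1}^+,\qquad\{\hat v=b\}=\cT_b^+\cap\cT_b^- .
\]
\end{lem}

\begin{proof}
The isotonic fit of a sequence consists of the slopes of the greatest convex minorant of its cumulative sums \citep[Chapter 1]{barlow}. These slopes are negative exactly up to the smallest minimizer of the cumulative sums, and nonpositive exactly up to the largest. Applying this to $(X_i)$ and $(-Z_i)$ gives the form of $\A$. The other claims follow from the definitions of $\hat u$ and $\hat v$.
\end{proof}

The next lemma is the binary case of a standard comparison; see \citet{tchen}, and \citet{chen} for its use in single-arm trials.

\begin{lem}\label{l:compare}
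Let $\cE$ depend only on efficacy outcomes and $\cT$ only on toxicity outcomes, each monotonically in the outcome of a given patient. At fixed rates, $\Pr(\cE\cap\cT)$ is nondecreasing in that patient's $\Pr(Y_T=Y_E=1)$ if the two directions of monotonicity agree, and nonincreasing if they are opposite. At a fixed copula, it is monotone in each rate, in the direction of the corresponding event.
\end{lem}

\begin{proof}
Given the other patients, the indicator has the form $g(Y_T)h(Y_E)$ with $g,h\ge0$. Its mean is affine in $\Pr(Y_T=Y_E=1)$, with slope $\{g(1)-g(0)\}\{h(1)-h(0)\}$. For the last claim, write $Y_T=1\{U\le\pi_T\}$ and $Y_E=1\{V\le\pi_E\}$, where $(U,V)$ is drawn from the copula.
\end{proof}

The third lemma is the rearrangement inequality. It is proved by adjacent transpositions, a method developed by \citet{hollander}.

\begin{lem}\label{l:shift}
Let $(\xi_i,\eta_i)$, $1\le i\le M$, be independent, identically distributed binary pairs with $r=\Pr(\xi_1=1)\in(0,1)$ and $\mathrm{cov}(\xi_1,\eta_1)\le0$. Suppose that $f:\{0,1\}^M\to\mathbb R$ does not decrease when two adjacent entries $(0,1)$ are changed to $(1,0)$. Let $g:\{0,1\}^L\to\mathbb R$ be nondecreasing, with $L\le M$. Then
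\[
\E\{f(\xi)\,g(\eta_{M-L+1},\dots,\eta_M)\}\ge\E\{f(\xi)\,g(\eta_1,\dots,\eta_L)\}.
\]
\end{lem}

\begin{proof}
Given $\xi$, the $\eta_i$ are independent, and $\Pr(\eta_i=1\mid\xi_i=1)\le\Pr(\eta_i=1\mid\xi_i=0)$. Hence $\bar g(\xi_1,\dots,\xi_L)=\E\{g(\eta_1,\dots,\eta_L)\mid\xi\}$ is nonincreasing in each argument. For a set $S$ of $L$ indices, listed in increasing order, put
\[
\Phi(S)=\E\{f(\xi)g(\eta_S)\}=\E\{f(\xi)\bar g(\xi_S)\}.
\]
Suppose that $i\in S$, $i<M$ and $i+1\notin S$. Let $S'$ be $S$ with $i$ replaced by $i+1$. Condition on all entries of $\xi$ except $\xi_i$ and $\xi_{i+1}$. Then $f(\xi)=f_0(\xi_i,\xi_{i+1})$, $\bar g(\xi_S)=g_0(\xi_i)$ and $\bar g(\xi_{S'})=g_0(\xi_{i+1})$, with the same nonincreasing function $g_0$. The conditional contribution to $\Phi(S')-\Phi(S)$ is
\[
r(1-r)\{f_0(1,0)-f_0(0,1)\}\{g_0(0)-g_0(1)\}\ge0 .
\]
Finitely many such moves carry $\{1,\dots,L\}$ to $\{M-L+1,\dots,M\}$.
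\end{proof}

\subsection*{2. Proof of Theorem \ref{t:null}}

For $\theta\in\Theta$, let $a$ be the number of futile doses. Let $b$ be the larger of $a$ and the number of doses that are not toxic. By monotonicity, doses $1,\dots,a$ are futile, doses $b+1,\dots,J$ are toxic, and no other dose is unacceptable. We keep this notation below.

By Lemma \ref{l:walk}, no unacceptable dose is selected on $\cE_a^-\cap\cT_b^-$. These two events involve disjoint arms and are monotone in the counts. Their intersection therefore has probability at least
\[
q_E(a)\,q_T(J-b)\ge q_E(a)\,q_T(J-a).
\]
This gives the upper bound on $\Theta$, and in particular on $\Theta_0$.

Under $H_0^*(s)$, we have $Z_i=m_T\ge0$ for $i\le s$ and $X_i=n-m_E\ge0$ for $i>s$. Thus $\cT_s^+$ and $\cE_{s+1}^+$ hold, and $\hat u\le s\le\hat v$. It follows that $\A=\emptyset$ exactly on $\cE_s^-\cap\cT_s^-$, which has probability $q_E(s)q_T(J-s)$. \qed

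\subsection*{3. Proof of Theorem \ref{t:power}}

\emph{Part (a).} The decisions on different arms are independent. By Lemma \ref{l:compare}, a desirable dose is selected with probability at least $p$. An unacceptable dose is left out with probability at least $q$, and there are at most $J-1$ such doses. This gives the lower bounds. An arm $(0,\phi_{E,0})$ is left out with probability exactly $q_E(1)$, and an arm $(\phi_{T,0},1)$ with probability exactly $q_T(1)$. Hence the stated configuration attains both bounds.

\medskip\noindent
\emph{Part (b).} Since $d_j$ is desirable, $\pi_{T,i}\le\phi_{T,1}$ for $i\le j$ and $\pi_{E,i}\ge\phi_{E,1}$ for $i\ge j$. The event $\cE_j^+\cap\cT_j^+$ implies $j\in\A$. It increases with efficacy on arms $i\ge j$, decreases with toxicity on arms $i\le j$, and involves no other outcomes. By Lemma \ref{l:compare}, its probability under $\theta$ is at least its probability under $\HII(j)$.

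Under $\HII(j)$, we have $X_i<0$ for $i<j$ and $Z_i<0$ for $i>j$, so $\hat u\ge j-1$ and $\hat v\le j$. By Lemma \ref{l:walk}, $j\in\A$ is then equivalent to $\cE_j^+\cap\cT_j^+$. This proves the inequality. The formula for $\beta_2$ follows because $\HII(j)\in\Theta_1$ and $d_j$ is its only desirable dose.

\medskip\noindent
\emph{Part (c).} Here $a<j\le b$. By Lemma \ref{l:walk}, the event
\[
\mathcal G=\cE_a^-\cap\cT_j^+\cap\cE_j^+\cap\cT_b^-
\]
implies $j\in\A\subseteq\{a+1,\dots,b\}$. It suffices to prove that $\Pr_\theta(\mathcal G)\ge\beta_1^*(j)$.

\emph{Step 1: changing the distribution.} The dependence of $\mathcal G$ on the outcomes of arm $i$, and the available bounds on the rates, are as follows.
\[
\begin{array}{c|ll}
\text{arm} & \text{toxicity} & \text{efficacy}\\ \hline
i\le a & \text{decreasing},\ \pi_{T,i}\le\phi_{T,1} & \text{decreasing},\ \pi_{E,i}\le\phi_{E,0}\\
a<i<j & \text{decreasing},\ \pi_{T,i}\le\phi_{T,1} & \text{not involved}\\
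i=j & \text{decreasing},\ \pi_{T,i}\le\phi_{T,1} & \text{increasing},\ \pi_{E,i}\ge\phi_{E,1}\\
j<i\le b & \text{not involved} & \text{increasing},\ \pi_{E,i}\ge\phi_{E,1}\\
i>b & \text{increasing},\ \pi_{T,i}\ge\phi_{T,0} & \text{increasing},\ \pi_{E,i}\ge\phi_{E,1}
\end{array}
\]
Apply Lemma \ref{l:compare} to one patient at a time. First move the joint probability to $C_+$ on arm $j$ and to $C_-$ on the other arms. Then, keeping the copula fixed, move the rates to those of $\HI(j)$. No move increases the probability of $\mathcal G$, so $\Pr_\theta(\mathcal G)\ge\Pr_{\HI(j)}(\mathcal G)$.

\emph{Step 2: changing the event.} Work under $\HI(j)$ and condition on arm $j$. Then $\cE_a^-\cap\cT_j^+$ depends only on the lower arms and $\cE_j^+\cap\cT_b^-$ only on the higher arms, so these two events are independent.

List the $M=n(J-j)$ patients on the higher arms in increasing order of dose, and put $(\xi,\eta)=(Y_E,Y_T)$. These pairs are identically distributed, with nonpositive covariance because $C_-\le\Pi$. Let $f$ be the indicator of $\cE_j^+$. Moving a response to an earlier position lowers no partial sum, so $f$ satisfies the condition of Lemma \ref{l:shift}.

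Let $L=n(J-b)$. Let $g$ indicate that, for every $1\le k\le J-b$, the first $kn$ of its arguments sum to more than $km_T$. Applied to the last $L$ patients, $g$ is the indicator of $\cT_b^-$. Applied to the first $L$ patients, it equals one on $\cT_j^-$. Lemma \ref{l:shift} gives
\[
\Pr(\cE_j^+\cap\cT_b^-\mid\text{arm }j)\ge\Pr(\cE_j^+\cap\cT_j^-\mid\text{arm }j).
\]

For the lower arms, list the patients in decreasing order of dose and put $(\xi,\eta)=(1-Y_T,1-Y_E)$. The covariance is again nonpositive. Let $f$ be the indicator of $\cT_j^+$ and let $L=na$. Let $g$ indicate that, for every $1\le k\le a$, the first $kn$ arguments sum to more than $k(n-m_E)$. The same argument gives
\[
\Pr(\cE_a^-\cap\cT_j^+\mid\text{arm }j)\ge\Pr(\cE_{j-1}^-\cap\cT_j^+\mid\text{arm }j).
\]
Multiplying the two inequalities and averaging over arm $j$ yields
\[
\Pr\nolimits_{\HI(j)}(\mathcal G)\ge\Pr\nolimits_{\HI(j)}(\hat u=j-1,\ \hat v=j)=\beta_1^*(j).
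\]
Finally, $\HI(j)\in\Theta_1$, and under it the event defining power I is $\A=\{j\}$. Hence $\beta_1=\min_j\beta_1^*(j)$. \qed

\medskip\noindent
\emph{Remark.} Step 2 is trivial, and needs no condition on $C_-$, when $a\in\{0,j-1\}$ and $b\in\{j,J\}$. If $J\le3$ and there are no intermediate doses, such a desirable $d_j$ exists: take $j=b$ if $a=0$, and $j=a+1$ otherwise.

\subsection*{4. Proof of Theorem \ref{t:sharp}}

Copulas are continuous, so the probabilities below are continuous in the rates. We may therefore prove strict inequalities at boundary values of the rates and then perturb them.

\medskip\noindent
\emph{Part (a).} Take $n=2$, $m_T=m_E=1$, $\phi_{T,1}=0$ and $\phi_{E,1}=1$. Then $\beta_1^*(i)=q_E(i-1)q_T(J-i)$.

The difference $q_E(k-1)-q_E(k)$ is the probability that the efficacy walk first becomes nonnegative at step $k$. This requires at least $k$ responses. It can happen with exactly $k$, through the counts $(1)$ if $k=1$ and $(0,1,\dots,1,2)$ if $k\ge2$. Hence $1-q_E(k)/q_E(k-1)$ has exact order $\phi_{E,0}^k$ as $\phi_{E,0}\to0$. Likewise, $1-q_T(k)/q_T(k-1)$ has exact order $(1-\phi_{T,0})^k$ as $\phi_{T,0}\to1$.

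Put $\phi_{E,0}=\delta^{2J-2j+1}$ and $1-\phi_{T,0}=\delta^{2j-1}$. For small $\delta$, the ratio
\[
\frac{\beta_1^*(i+1)}{\beta_1^*(i)}=\frac{q_E(i)/q_E(i-1)}{q_T(J-i)/q_T(J-i-1)}
\]
is below one if $(2J-2j+1)i<(2j-1)(J-i)$, and above one under the reverse inequality. The first case is $i<j$ and the second is $i\ge j$. Thus $j$ is the unique minimizer.

\medskip\noindent
\emph{Part (b).} Sufficiency is Theorem \ref{t:power}(c). Conversely, suppose that $C_-(t,e)>te$ for some $t,e$, which must lie in $(0,1)$. Take $J=3$, $n=2$, $m_T=0$ and $m_E=1$. Let $\phi_{T,0}=t$, $\phi_{E,1}=e$ and $\phi_{T,1}=\phi_{E,0}=\delta$. Let $\theta$ have arms $(\delta,e;C_-)$, $(2\delta,e;C_-)$ and $(t,e;C_-)$. For small $\delta>0$, these doses are desirable, intermediate and toxic, respectively. We compare probabilities at $\delta=0$.

For an arm $(t,e;C_-)$, put $w(x)=\Pr(n_T\ge1\mid n_E=x)$. The positive covariance gives $w(2)>w(0)$. With independent $\Bin(2,e)$ efficacy counts, Lemma \ref{l:walk} gives
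\[
\beta_1^*(1)=\E\{1_{\cE_1^+}\,w(n_{E,2})\},\qquad
\Pr\nolimits_\theta(1\in\A,\ 3\notin\A)=\E\{1_{\cE_1^+}\,w(n_{E,3})\}.
\]
Also $\beta_1^*(1)\le\beta_1^*(2)\le\beta_1^*(3)$. Indeed, at $\delta=0$ the lower arms impose no constraint, and each additional higher arm adds one.

Interchanging $n_{E,2}$ and $n_{E,3}$ leaves the indicator of $\cE_1^+$ unchanged, with one exception: the counts $(1,2,0)$ lie in $\cE_1^+$ and $(1,0,2)$ do not. Therefore
\[
\min_j\beta_1^*(j)-\Pr\nolimits_\theta(1\in\A,\ 3\notin\A)=2e^3(1-e)^3\{w(2)-w(0)\}>0 .
\]
By continuity, $\beta_1<\min_j\beta_1^*(j)$ for small $\delta>0$. \qed

\subsection*{5. Proof of Theorem \ref{t:all}}

\emph{The remainder.} Put $I=\min(I_E,I_T)$. The function
\[
h(s)=-\log\{\phi_{E,0}^{1-s}\phi_{E,1}^{s}+(1-\phi_{E,0})^{1-s}(1-\phi_{E,1})^{s}\}
\]
is concave on $[0,1]$, vanishes at both ends, and attains its maximum $I_E$ at an interior point. Hence $-\log\lambda_E=h(1/2)>I_E/2$. The same holds for toxicity, so $-\log\lambda>I$. By \eqref{e:chernoff}, $\sum_{k\ge2}\varepsilon(kn)=O(e^{-2nI})$ and $\varepsilon(n)=e^{-nI+o(n)}$. The first claim follows.

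\medskip\noindent
\emph{Part (a).} Let $f_0,\dots,f_{2J}$ be the probability functions of the data under the chain
\[
H_0(0),\ H_1(1),\ H_0(1),\ \dots,\ H_1(J),\ H_0(J),
\]
with independent endpoints. Neighbors in the chain differ in a single rate. Specifically, $H_1(j)$ differs from $H_0(j-1)$ in $\pi_{T,j}$ and from $H_0(j)$ in $\pi_{E,j}$. Configurations two steps apart differ in one toxicity rate and one efficacy rate, so $\sum_x\{f_{i-1}(x)f_{i+1}(x)\}^{1/2}=\lambda^n$.

For the given rule, let $e_i$ be the probability under $f_i$ of $\A\ne\emptyset$ when $i$ is even, and of $\A=\emptyset$ when $i$ is odd. Then $e_i\le\alpha^\circ$ for even $i$, and $e_i\le1-\beta_2^\circ$ for odd $i$.

For nonnegative numbers $g_0,\dots,g_{2J}$, writing $\wedge$ for the minimum,
\begin{equation}\label{e:runs}
\sum_{i=1}^{2J}g_{i-1}\wedge g_i\le\Big(\sum_{i\text{ even}}g_i\Big)\wedge\Big(\sum_{i\text{ odd}}g_i\Big)+\sum_{i=1}^{2J-1}g_{i-1}\wedge g_{i+1}.
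\end{equation}
To see this for zeros and ones, consider a maximal run of $r\ge2$ ones. It contributes $r-1$ to the left side and at least $r-2$ to the last sum, and it contains both an even and an odd index. The general case follows by applying this to $1\{g_i>y\}$ and integrating over $y>0$.

Let $w$ be a probability vector on $\{0,\dots,2J\}$. Apply \eqref{e:runs} to $g_i=w_if_i(x)$ and sum over the data $x$. The first term on the right contributes at most $\sum_iw_ie_i$. The second contributes at most $\lambda^n\sum_i(w_{i-1}w_{i+1})^{1/2}\le\lambda^n$. Thus
\begin{equation}\label{e:chain}
\sum_{i=1}^{2J}\sum_x w_{i-1}f_{i-1}(x)\wedge w_if_i(x)\le\sum_iw_ie_i+\lambda^n .
\end{equation}

For each pair of neighbors, take a randomized test between them, based on the one count whose distribution differs. Let $\ell_i$ be the sum of the error probabilities under $f_i$ of the one or two tests that involve $f_i$. By the Neyman--Pearson lemma, the left side of \eqref{e:chain} is the minimum of $\sum_iw_i\ell_i$ over these tests. The expression $\sum_iw_i(\ell_i-e_i)$ is affine in $w$ and in the tests, and both range over compact convex sets. The minimax theorem therefore yields one collection of tests with
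\begin{equation}\label{e:load}
\ell_i\le e_i+\lambda^n\qquad(0\le i\le2J).
\end{equation}
Replacing each test by the most powerful test of the same size, we may assume that it is monotone in its count.

Now define $X_i$ and $Z_i$ with the boundaries $(nc_T,nc_E)$. Select $d_j$ if all of the following hold:
\begin{itemize}
\item the tests based on $n_{E,j}$ and $n_{T,j}$ both reject their null values;
\item $X_j+\dots+X_k\ge0$ for all $k>j$;
\item $Z_k+\dots+Z_j\ge0$ for all $k<j$.
\end{itemize}
If $d_j$ is desirable, monotonicity and the union bound show that it is missed with probability at most $\ell_{2j-1}+\sum_{k\ge2}\varepsilon(kn)$.

Next, take $\theta\in\Theta_0$ with $s$ futile doses, so that the remaining doses are toxic. Selecting $d_s$ or $d_{s+1}$ requires rejection by the test based on $n_{E,s}$ or $n_{T,s+1}$, respectively. Selecting $d_j$ with $j<s$ requires $X_j+\dots+X_s\ge0$. Selecting $d_j$ with $j>s+1$ requires $Z_{s+1}+\dots+Z_j\ge0$. The type I error is therefore at most $\ell_{2s}+\sum_{k\ge2}\varepsilon(kn)$. Only marginal distributions enter these bounds, so they hold for every association. Together with \eqref{e:load}, they prove (a).

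\medskip\noindent
\emph{Part (b).} Any rule gives a test between two neighbors in the chain, which yields the bounds $\varepsilon_E(n)$ and $\varepsilon_T(n)$. Summing \eqref{e:load} over $i$ gives
\[
J\varepsilon(n)\le\sum_i\ell_i\le(J+1)(\alpha^\circ+\lambda^n)+J(1-\beta_2^\circ+\lambda^n),
\]
which yields the third bound.

\medskip\noindent
\emph{Part (c).} For arbitrary boundaries, put
\begin{align*}
U_0&=\sum_{k\ge1}\big[\Pr\{\Bin(kn,\phi_{E,0})\ge km_E\}+\Pr\{\Bin(kn,\phi_{T,0})\le km_T\}\big],\\
U_1&=\sum_{k\ge1}\big[\Pr\{\Bin(kn,\phi_{E,1})<km_E\}+\Pr\{\Bin(kn,\phi_{T,1})>km_T\}\big].
\end{align*}
Apply the union bound to the complements of $\cE_a^-\cap\cT_b^-$ and $\cE_j^+\cap\cT_j^+$. For all copula bounds, this gives
\begin{equation}\label{e:union}
\alpha\le U_0,\qquad1-\beta_2\le U_1,\qquad1-\beta_1\le U_0+U_1 .
\end{equation}
With $(m_T,m_E)=(nc_T,nc_E)$, we have $U_0+U_1=\sum_{k\ge1}\varepsilon(kn)\le\varepsilon(n)+\Delta_n$. \qed

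\subsection*{6. Proof of Theorem \ref{t:size}}

\emph{Part (a).} Raising $\pi_{E,j}$ to $\phi_{E,1}$ in $H_0^*(j)$ gives a member of $\Theta_1$. The two configurations differ only in the efficacy outcomes of arm $j$. Rejecting when $\A\neq\emptyset$ therefore gives a randomized test of $\phi_{E,0}$ against $\phi_{E,1}$, based on that arm, with level $\alpha^*$ and power at least $\beta^*$. Lowering $\pi_{T,j}$ to $\phi_{T,1}$ in $H_0^*(j-1)$ gives the toxicity test in the same way. Hence arm $j$ has at least $n_0$ patients.

\medskip\noindent
\emph{Part (b).} All constants below depend only on the design values and $\kappa$. For any constant $\gamma_0>0$, Theorem \ref{t:all}(c) shows that all targets with $\gamma\ge\gamma_0$ are met once $n$ exceeds a constant. We may therefore assume that $\gamma$ is small. Then $n_0$ is large, because $\varepsilon_E(n_0)\le(\kappa+1)\gamma$. By \eqref{e:chernoff}, $n_0\le1+\kappa I^{-1}\log(1/\gamma)$. Hence both $\alpha^*$ and $\gamma$ are at most $e^{-\tau n_0}$, where $\tau=I/(2\kappa)$.

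By the Neyman--Pearson lemma, there is a number $c$ with
\begin{equation}\label{e:np}
\Pr\{\Bin(n_0,\phi_{E,0})>n_0c\}\le\alpha^*,\qquad\Pr\{\Bin(n_0,\phi_{E,1})<n_0c\}\le\gamma .
\end{equation}
Choose a small $\delta>0$ such that $D(\phi_{E,0}+\delta\|\phi_{E,0})<\tau$ and $D(\phi_{E,1}-\delta\|\phi_{E,1})<\tau$. For large $n_0$, Cram\'er's theorem and \eqref{e:np} force $c\in[\phi_{E,0}+\delta,\ \phi_{E,1}-\delta]$.

On this interval, $D(c\|\phi_{E,0})$ and $D(c\|\phi_{E,1})$ exceed a constant $\zeta>0$, and the binomial terms in each tail decrease geometrically. By Stirling's formula, for large $N$, the upper tail of $\Bin(N,\phi_{E,0})$ at $Nc$ lies between two positive constant multiples of $N^{-1/2}e^{-ND(c\|\phi_{E,0})}$. This holds uniformly in $c$, whether or not the endpoint is included. The lower tail under $\phi_{E,1}$ satisfies the corresponding bounds.

With $n=n_0+K$ and $m_E=nc$, these bounds and \eqref{e:np} give
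\[
\sum_{k\ge1}\Pr\{\Bin(kn,\phi_{E,0})\ge km_E\}\le B_1n^{-1/2}e^{-nD(c\|\phi_{E,0})}\le B_2e^{-K\zeta}\alpha^*
\]
for constants $B_1$ and $B_2$. Choose $m_T$ in the same way, and treat the other three sums in $U_0$ and $U_1$ alike. After reducing $\zeta$ if necessary, we obtain $U_0\le B_3e^{-K\zeta}\alpha^*$ and $U_1\le B_3e^{-K\zeta}\gamma$. Take $K$ with $B_3e^{-K\zeta}\le1/(\kappa+1)$. Then \eqref{e:union} gives $\alpha\le\alpha^*$ and $1-\beta_1\le(\alpha^*+\gamma)/(\kappa+1)\le\gamma$. \qed

\begin{thebibliography}{99}

\bibitem[Barlow et al.(1972)]{barlow}
Barlow, R. E., Bartholomew, D. J., Bremner, J. M. and Brunk, H. D. (1972). \emph{Statistical Inference under Order Restrictions}. Wiley.

\bibitem[Bryant and Day(1995)]{bryant}
Bryant, J. and Day, R. (1995). Incorporating toxicity considerations into the design of two-stage phase II clinical trials. \emph{Biometrics} 51, 1372--1383.

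\bibitem[Chen et al.(2026)]{chen}
Chen, K., Zhou, H., Lee, J. J. and Yuan, Y. (2026). BOP2-TE: Bayesian optimal phase 2 design for jointly monitoring efficacy and toxicity with application to dose optimization. \emph{Journal of Biopharmaceutical Statistics} 36, 43--58.

\bibitem[Chernoff(1952)]{chernoff}
Chernoff, H. (1952). A measure of asymptotic efficiency for tests of a hypothesis based on the sum of observations. \emph{Annals of Mathematical Statistics} 23, 493--507.

\bibitem[Cheshire et al.(2021)]{cheshire}
Cheshire, J., M\'enard, P. and Carpentier, A. (2021). Problem dependent view on structured thresholding bandit problems. arXiv:2106.10166.

\bibitem[Feller(1971)]{feller}
Feller, W. (1971). \emph{An Introduction to Probability Theory and Its Applications}, Vol.~II, 2nd ed. Wiley.

\bibitem[Gupta and Yang(1981)]{gupta}
Gupta, S. S. and Yang, H.-M. (1981). Isotonic procedures for selecting populations better than a control under ordering prior. Mimeograph Series 81-24, Department of Statistics, Purdue University.

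\bibitem[Hollander et al.(1977)]{hollander}
Hollander, M., Proschan, F. and Sethuraman, J. (1977). Functions decreasing in transposition and their applications in ranking problems. \emph{Annals of Statistics} 5, 722--733.

\bibitem[Kojima et al.(2026)]{kojima}
Kojima, M., Sunami, H. and Takeda, K. (2026). Finite-boundary reduction and exact verification of strong familywise error in active-count-coupled multi-arm efficacy--toxicity monitoring. arXiv:2609.06886.

\bibitem[Tabata et al.(2026)]{tabata}
Tabata et al. (2026). Dose optimization design for randomized phase II trials with toxicity and efficacy endpoints. Cited as described in Kojima et al. (2026).

\bibitem[Tchen(1980)]{tchen}
Tchen, A. H. (1980). Inequalities for distributions with given marginals. \emph{Annals of Probability} 8, 814--827.

\bibitem[Thall et al.(1988)]{thall}
Thall, P. F., Simon, R. and Ellenberg, S. S. (1988). Two-stage selection and testing designs for comparative clinical trials. \emph{Biometrika} 75, 303--310.

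\bibitem[Yang et al.(2024)]{yang}
Yang, P., Li, D., Lin, R., Huang, B. and Yuan, Y. (2024). Design and sample size determination for multiple-dose randomized phase II trials for dose optimization. \emph{Statistics in Medicine} 43, 2972--2986. arXiv:2302.09612.

\end{thebibliography}

\end{document}
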